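\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ed}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\E}{\mathsf{E}}
\newcommand{\cE}{\mathcal{E}}
\begin{document}

\title{Spin Memory of Donor Electrons for Arbitrary Hopping and Exchange Kinetics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the hyperfine-limited spin polarization of localized electrons for any network of hopping and incoherent exchange processes obeying detailed balance, in any longitudinal magnetic field. It is bounded from above and below by the survival probability of a spinless particle whose local decay rates follow from one scalar self-consistent equation. The bounds differ by an absolute constant and a squared logarithm. They require neither a single correlation time nor a small parameter. We obtain the limits within which the spin relaxation time can be controlled, and show that free electrons can also strongly shorten it.
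\end{abstract}

\maketitle

The spin memory of donor-bound electrons in lightly doped semiconductors is limited by the random fields of the lattice nuclei \cite{1}. It can be prolonged by moving the spin from donor to donor, either through doping \cite{2} or through exchange scattering by free electrons. Dzhioev {\it et al.} \cite{3} used the second process to tune the spin relaxation time $\tau_s$ of n-GaAs between 5 and 300\,ns. They explained these values as the static and motional narrowing limits of a model with one correlation time, $\tau_c$.

That model is solvable at every $\tau_c$ \cite{4,5}, but it assigns a fresh nuclear field to the spin after each jump. A real spin returns to donors it has already visited, and the jump rates are spread over many decades. Returns on regular lattices were studied for fast hopping by partial summation of diagrams, cumulant expansion and simulation \cite{6,7}. Randomly placed sites were treated by percolation and cluster arguments and by simulation \cite{8}. To our knowledge, no expression for $\tau_s$ with a controlled error is available for a general network.

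In this letter we give such an expression and prove it. The error is bounded uniformly over {\it all} networks, hyperfine strengths and longitudinal fields, including the crossovers where perturbation theory fails.

We consider states $n=1,\dots,N$ with statistical weights $\pi_n>0$, $\sum_n\pi_n=1$. They may be donors, quantum dots or conduction band states. Hopping or incoherent exchange transfers the spin at rates $W_{nm}$, with $\pi_nW_{nm}=\pi_mW_{mn}$. The network is connected; otherwise its parts are treated separately. Electrons with lifetime $\tau$ are pumped with spin along the unit vector $\mathbf e$. Their mean spin, in units of the injected one, obeys the kinetic equation \cite{5,8}
\begin{equation}
\frac{\mathbf e-\mathbf S_n}{\tau}+\boldsymbol\Omega_n\times\mathbf S_n-(K\mathbf S)_n=0,\qquad (Kf)_n=\sum_mW_{nm}(f_n-f_m).
\label{e1}
\end{equation}
Here $\boldsymbol\Omega_n=\omega\mathbf e+\boldsymbol\omega_{fn}$, and $\omega\ge0$ is the Larmor frequency in the external field. The nuclear fields are static and jointly Gaussian, with zero mean and $\E\,\omega_{fn}^i\omega_{fm}^j=\delta_{ij}C^f_{nm}$, where $\E$ is the average over the nuclei. We require only $C^f_{nm}\ge0$, which holds for the contact interaction because $C^f_{nm}$ is an overlap of two electron densities. States with no nuclear field are allowed. We put $C_{nm}=C^f_{nm}+\omega^2$ and exclude the trivial case $C=0$. The relative optical orientation, which defines $\tau_s$, is
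\[
P=\sum_n\pi_n\E\,\mathbf e\cdot\mathbf S_n=\frac{\tau_s}{\tau+\tau_s}.
\]

Our result is expressed through rates $\Gamma_n\ge0$ that solve the scalar equations
\begin{equation}
\Gamma_n=\sum_mG_{nm}C_{nm},\qquad G=(K+\Gamma)^{-1},
\label{e2}
\end{equation}
where $\Gamma$ acts as a diagonal matrix. A solution always exists, and any solution may be used. Define
\begin{equation}
\kappa_n=\Gamma_n(1-V_n),\qquad V_n=\sum_{m,l}G_{nm}G_{nl}C_{ml}.
\label{e3}
\end{equation}
We shall see that $0<V_n\le1$. Now let a spinless particle move on the same network and be removed at the local rate $\kappa_n$. The probability that it survives until recombination is
\begin{equation}
\Phi(\tau)=\sum_n\pi_n\phi_n,\qquad (\tau^{-1}+K+\kappa)\phi=\tau^{-1}.
\label{e4}
\end{equation}
{\it There are absolute constants $c_\pm>0$, independent of $N$, $\pi$, $W$, $C^f$, $\omega$ and $\tau$, such that}
\begin{equation}
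c_-\Phi(\tau)\le P\le c_+\Phi(\tau/L^2)\le c_+L^2\Phi(\tau),\qquad L=1+\ln(1+\kappa_{\rm av}\tau),
\label{e5}
\end{equation}
{\it where $\kappa_{\rm av}=\sum_n\pi_n\kappa_n$.} The bounds hold for each configuration of donors separately, and their evaluation involves no averaging over the nuclei. Below, $A\lesssim B$ means $A\le cB$ with an absolute constant $c$, and $A\asymp B$ means that the inequality holds both ways.

The result has a simple interpretation. Equation (\ref{e2}) has the form of the self-consistent Born approximation, and at $\omega=0$ its solution estimates the rate of dephasing. If the field averaged over the dephasing time is effectively frozen, then $V_n$ is close to 1 and the spin component along that field is protected. The factor $1-V_n$ removes this protected part. Since the constants in Eq.~(\ref{e5}) are not sharp, $\kappa$ describes the loss of the whole polarization, and not its initial drop to $1/3$ in a static field \cite{1}.

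The formulas become explicit when all donors are equivalent under a symmetry of the network and $C^f_{nm}=\omega_f^2\delta_{nm}$. If $\nu(dk)$ is the normalized distribution of the eigenvalues of $K$, then
\begin{equation}
\Gamma=\omega_f^2\int\frac{\nu(dk)}{k+\Gamma}+\frac{\omega^2}{\Gamma},\qquad
\kappa=\omega_f^2\int\frac{k\,\nu(dk)}{(k+\Gamma)^2},
\label{e6}
\end{equation}
and $\Phi=(1+\kappa\tau)^{-1}$. For $P\le1/2$ and $\kappa\tau\ge1$, Eq.~(\ref{e5}) gives $\kappa^{-1}\lesssim\tau_s\lesssim L^2\kappa^{-1}$. Moreover, $P$ reaches any prescribed level $p\le c_-/2$ at a lifetime equal to $\kappa^{-1}$ up to factors that depend on $p$ alone. Thus $\kappa^{-1}$ is the spin memory time. As the constants do not depend on $N$, we may take $N\to\infty$ in Eq.~(\ref{e6}).

The single-time model corresponds to $W_{nm}=W/N$, for which $\nu$ is concentrated at $k=W=1/\tau_c$. Equation (\ref{e6}) implies $\omega\le\Gamma\le(\omega_f^2+\omega^2)^{1/2}$ and $W+\Gamma\ge\omega_f$, so that
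\begin{equation}
\kappa\asymp\frac{\omega_f^2W}{W^2+\omega_f^2+\omega^2}.
\label{e7}
\end{equation}
This contains both regimes of Ref.~\cite{3}. It also sets a limit on control. In any network of equivalent donors with escape rate $W$, the eigenvalues lie in $[0,2W]$ and have mean $W$, so $\kappa\ge\omega_f^2W/(2W+\Gamma)^2$. No arrangement of equivalent donors can therefore give a memory longer than Eq.~(\ref{e7}) by more than a constant factor. The opposite limit holds for every network, since we show below that $\Gamma_n\le C_{nn}^{1/2}$. If $\omega=0$ and $C^f_{nn}\le\omega_f^2$, this gives $P\ge c_-/(1+\omega_f\tau)$. The 5\,ns of Ref.~\cite{3} is thus of the order of the shortest time that any such kinetics can produce.

Returns can make the memory much shorter than Eq.~(\ref{e7}) predicts. On a $d$-dimensional cubic lattice the fraction of eigenvalues below $k\le W$ is $\asymp(k/W)^{d/2}$. For $W\gg\omega_f$ and $\omega=0$ we obtain
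\[
\kappa\asymp\omega_f^{4/3}W^{-1/3},\qquad \kappa\asymp\frac{\omega_f^2}{W}\ln\frac{W}{\omega_f},\qquad \kappa\asymp\frac{\omega_f^2}{W}
\]
for $d=1,2,3$, respectively. These scales were found by approximate methods in Refs.~\cite{6,7}. Equation (\ref{e5}) proves them, and Eq.~(\ref{e6}) extends them to all $W$ and $\omega$.

A different behavior appears when the donors form clusters. Let clusters of $M\ge2$ donors have internal rates $W_1/M$, with $W_1\ge\omega_f\sqrt M$, and let free electrons add a rate $W_0/N$ between every two donors of the sample. Then $\nu$ has weight $1/M$ at $W_0$ and the rest at $W_0+W_1$. Put $\omega_M=\omega_f/\sqrt M$. At $\omega=0$, Eq.~(\ref{e6}) gives $\Gamma\le\omega_M+\omega_f^2/W_1\le2\omega_M$ and $W_0+\Gamma\ge\omega_M$. Hence
\begin{equation}
\kappa\asymp\frac{\omega_f^2}{W_0+W_1}+\frac{\omega_M^2W_0}{W_0^2+\omega_M^2}.
\label{e8}
\end{equation}
As $W_0$ grows from zero to $\omega_M$, the free electrons {\it shorten} the memory by a factor $\asymp W_1/(\omega_f\sqrt M)$, although every donor is already in the fast hopping regime. They prolong it only at larger $W_0$. Equation (\ref{e7}) misses this peak in $\kappa$ if $\tau_c$ is the escape time. It misses the limit $W_0\to0$ if $\tau_c$ is the time integral of the return probability, which diverges there.

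We now prove Eq.~(\ref{e5}). The method uses test functions and energy estimates, in the spirit of resolvent methods for Markov processes \cite{9}. Put $\lambda=1/\tau$, $w=1-V$ and $H=K+\Gamma$. For an ordered pair $(n,m)$ write $\delta f=f_n-f_m$ and $\bar f=(f_n+f_m)/2$. Define
\begin{gather*}
\av f=\sum_n\pi_n\E f_n,\qquad \ed F=\tfrac12\sum_{n,m}\pi_nW_{nm}\E F_{nm},\qquad D(f)_n=\tfrac12\sum_mW_{nm}|\delta f|^2,\\
\cE(f)=\av{D(f)},\qquad \|f\|^2=\av{f\cdot Hf}=\cE(f)+\av{\Gamma|f|^2}.
\end{gather*}
Detailed balance gives $\av{f\cdot Kg}=\ed{\delta f\cdot\delta g}$, $\pi_nG_{nm}=\pi_mG_{mn}$ and $\ed{|\bar f|^2|\delta g|^2}\le\av{|f|^2D(g)}$. For any nonzero $\Gamma\ge0$, the entries of $G$ are positive and decrease with $\Gamma$, and $\sum_mG_{nm}\Gamma_m=1$. At each site,
\begin{equation}
f\cdot Hf=\tfrac12K|f|^2+D(f)+\Gamma|f|^2.
\label{e9}
\end{equation}
We write $\boldsymbol\Omega_n=\sum_\alpha T_{n\alpha}\boldsymbol\xi_\alpha$, where $\boldsymbol\xi_0=\mathbf e$, $T_{n0}=\omega$, and the other $\boldsymbol\xi_\alpha$ are independent standard Gaussian vectors. Then $C=TT^{\mathsf T}$. The smoothed field is
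\[
\mathbf u=G\boldsymbol\Omega,\qquad \mathbf u_n=\sum_\alpha U_{n\alpha}\boldsymbol\xi_\alpha,\qquad U=GT.
\]
Regarding the rows $U_n$ as vectors, we have $V_n=|U_n|^2>0$, and we put $\gamma=D(U)$.

Consider first the solvability of Eq.~(\ref{e2}). Let $F_n(\Gamma)=U_n\cdot T_n$ be its right side, and let $s_n=C_{nn}^{1/2}$. Since $C_{nm}\ge0$, the function $F$ decreases with $\Gamma$ and is positive wherever $s_n>0$. The continuous map $\Gamma\mapsto\min(s,F(\Gamma))$ takes the box $\min(s,F(s))\le\Gamma\le s$ into itself, so it has a fixed point by Brouwer's theorem. Equation (\ref{e9}) with $f=U$ gives
\begin{equation}
\tfrac12KV+\gamma+\Gamma V=F\le sV^{1/2}.
\label{e10}
\end{equation}
Let $V$ be maximal at $n$, so that $(KV)_n\ge0$. If $s_n=0$, then $(KV)_n=0$ and all neighbors of $n$ are also maxima. By connectedness we may assume $s_n>0$. Then $\Gamma_nV_n\le F_n\le s_nV_n^{1/2}$, and both $\Gamma_n=F_n$ and $\Gamma_n=s_n$ imply $V_n\le1$. Hence $F\le s$ everywhere, and the fixed point solves Eq.~(\ref{e2}). The same argument gives $V\le1$ and $\Gamma\le s$ for every solution.

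We need several properties of this solution. Equation (\ref{e10}) becomes $\gamma=\kappa+\frac12Kw=\frac12Hw+\frac12\Gamma w$, so $\av\gamma=\kappa_{\rm av}$ and $G\gamma\le1$. Since $|\delta w|\le2|\delta U|$, any nonrandom $g$ satisfies
\[
\av{\gamma g^2}=\av{\kappa g^2}+\ed{\bar g\,\delta w\,\delta g}\le\av{\kappa g^2}+2\av{\gamma g^2}^{1/2}\cE(g)^{1/2},
\]
and therefore
\begin{equation}
\av{\gamma g^2}\le2\av{\kappa g^2}+4\cE(g).
\label{e11}
\end{equation}
For any $f$, put $\tilde f=G(\Gamma f)$ and $Z=f-\tilde f$. Then $K\tilde f=\Gamma Z$, which gives
\begin{equation}
\cE(f)=\cE(\tilde f)+2\av{\Gamma|Z|^2}+\cE(Z).
\label{e12}
\end{equation}
Finally, let $a$ stand for either $\Gamma$ or $\gamma$, so that $Ga\le1$. Then
\begin{equation}
\av{a|f|^2}\le\|f\|^2,\qquad \sum_{n,m}\pi_n\Gamma_nG_{nm}a_m\E|f_n-f_m|^2\le2\cE(f).
\label{e13}
\end{equation}
The first inequality holds because the matrix $G_{nm}a_m$ is self-adjoint for the norm $\|\cdot\|$ and has nonnegative entries with row sums at most 1. The sum in the second equals $\av{a|Z|^2}+\av{av}$, where $v=G(\Gamma|f|^2)-|\tilde f|^2$. By Eq.~(\ref{e9}), $Hv=\Gamma|Z|^2+2D(\tilde f)\ge0$, so $\av{av}=\av{(Ga)Hv}\le\av{\Gamma|Z|^2}+2\cE(\tilde f)$. Adding $\av{a|Z|^2}\le\|Z\|^2$ and using Eq.~(\ref{e12}) proves the claim.

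We turn to the spin. Multiplying Eq.~(\ref{e1}) by $\mathbf S_n$ at a maximum of $|\mathbf S_n|$ shows that $|\mathbf S_n|\le1$. Likewise $0<\phi\le1$. Multiplying Eqs.~(\ref{e1}) and (\ref{e4}) by their solutions and averaging gives
\begin{equation}
\lambda\av{|\mathbf S|^2}+\cE(\mathbf S)=\lambda P,\qquad \lambda\av{\phi^2}+\cE(\phi)+\av{\kappa\phi^2}=\lambda\Phi.
\label{e14}
\end{equation}
The spectral decomposition of $K+\kappa$ shows that $\Phi$ decreases with $\tau$, that $\tau\Phi$ increases, and, by Jensen's inequality, that $\Phi\ge\lambda/(\lambda+\kappa_{\rm av})$. This already proves the last inequality in Eq.~(\ref{e5}). Both remaining bounds follow from one identity for $\mathbf Y=\mathbf u\times\mathbf S$. The product rule and $H\mathbf u=\boldsymbol\Omega$ give
\[
H\mathbf Y=\boldsymbol\Omega\times\mathbf S+\mathbf u\times K\mathbf S-\sum_mW_{nm}\,\delta\mathbf u\times\delta\mathbf S.
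\]
We eliminate $\boldsymbol\Omega\times\mathbf S$ by Eq.~(\ref{e1}), multiply by any random vector field $\mathbf f$, and use $\delta(\mathbf f\times\mathbf u)=\delta\mathbf f\times\bar{\mathbf u}+\bar{\mathbf f}\times\delta\mathbf u$. The result is
\begin{equation}
\av{\mathbf f\cdot H\mathbf Y}=\lambda\av{\mathbf f\cdot(\mathbf S-\mathbf e)}+\ed{(\delta\mathbf f+\delta\mathbf f\times\bar{\mathbf u}-\bar{\mathbf f}\times\delta\mathbf u)\cdot\delta\mathbf S}.
\label{e15}
\end{equation}

For the lower bound we choose $H\mathbf f$ parallel to $\mathbf u$, so that the left side of Eq.~(\ref{e15}) vanishes:
\[
\mathbf f=\mathbf f_1+\mathbf f_2,\qquad H\mathbf f_1=\Gamma\phi\,\mathbf u(\mathbf u\cdot\mathbf e),\qquad H\mathbf f_2=\frac{\lambda(1-\phi)}{V}\,\mathbf u(\mathbf u\cdot\mathbf e).
\]
We have $\E\,\mathbf u(\mathbf u\cdot\mathbf e)=V\mathbf e$, while Eq.~(\ref{e4}) reads $H\phi=\Gamma V\phi+\lambda(1-\phi)$. Thus $\E\mathbf f=\phi\mathbf e$. The root mean square of $\mathbf u(\mathbf u\cdot\mathbf e)$ is $\lesssim V$. Since $G$ is positive, Minkowski's inequality shows that the root mean squares of $\mathbf f_1$ and $\mathbf f_2$ at site $n$ are $\lesssim\phi_n$. All these fields are polynomials of degree at most two in Gaussian variables, and any such polynomial $Q$ obeys $\E Q^4\le81(\E Q^2)^2$ \cite{10}. The mean square of a product of two of them is therefore bounded by a constant times the product of their mean squares. Equations (\ref{e12}), (\ref{e11}) and (\ref{e14}) now give
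\begin{gather*}
\cE(\mathbf f_1)\le\cE\big(\phi\,\mathbf u(\mathbf u\cdot\mathbf e)\big)\lesssim\cE(\phi)+\av{\gamma\phi^2}\lesssim\lambda\Phi,\\
\cE(\mathbf f_2)\le\av{\mathbf f_2\cdot H\mathbf f_2}\lesssim\lambda\av{\phi(1-\phi)}\le\lambda\Phi.
\end{gather*}
It follows that
\[
\lambda\av{|\mathbf f|^2}+\ed{|\delta\mathbf f+\delta\mathbf f\times\bar{\mathbf u}-\bar{\mathbf f}\times\delta\mathbf u|^2}\lesssim\lambda\av{\phi^2}+\cE(\mathbf f)+\av{\gamma\phi^2}\lesssim\lambda\Phi.
\]
Since $\av{\mathbf f\cdot\mathbf e}=\Phi$, the Cauchy--Schwarz inequality applied to Eq.~(\ref{e15}), together with Eq.~(\ref{e14}), yields $\lambda\Phi\lesssim(\lambda\Phi)^{1/2}(\lambda P)^{1/2}$. This is the lower bound.

For the upper bound we must control rare large values of the field. Put
\[
\Xi=\lambda(P+\Phi),\qquad R^2=16L,\qquad \epsilon=e^{-2L}.
\]
Then $\cE(\mathbf S)\le\Xi$ and $\epsilon(\lambda+\kappa_{\rm av})\le\lambda\Phi\le\Xi$. For any coefficients with $\sum_\alpha b_\alpha^2\le1$ we have $\E\exp(|\sum_\alpha b_\alpha\boldsymbol\xi_\alpha|^2/4)\le e^{1/4}2^{3/2}<4$. By convexity, $\E\exp[D(\mathbf u)_n/4\gamma_n]<4$ whenever $\gamma_n>0$. Each of the events $|\mathbf u_n|>R$ and $D(\mathbf u)_n>R^2\gamma_n$ therefore has probability at most $4\epsilon^2$. By the Cauchy--Schwarz inequality, the part of $\E|X|$ that comes from such an event is at most $2\epsilon(\E X^2)^{1/2}$. Using $|\mathbf Y|\le|\mathbf u|$ and Eq.~(\ref{e13}), we obtain
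\begin{equation}
\av{|\mathbf Y|^2D(\mathbf u)}\lesssim R^2\av{\gamma|\mathbf Y|^2}+\epsilon\kappa_{\rm av}\lesssim L\|\mathbf Y\|^2+\Xi.
\label{e16}
\end{equation}
Next let $\chi=\max(|\mathbf u|-R,0)$. The same tail bound gives $\av{\chi^2}\lesssim\epsilon$ and $\cE(\chi)\lesssim\epsilon\kappa_{\rm av}$. Multiplying Eq.~(\ref{e1}) by $\chi^2\mathbf S$ gives $\ed{\delta(\chi^2\mathbf S)\cdot\delta\mathbf S}\le\lambda\av{\chi^2}$. Because $|\mathbf S|\le1$,
\[
\delta(\chi^2\mathbf S)\cdot\delta\mathbf S=\overline{\chi^2}\,|\delta\mathbf S|^2+2\bar\chi\,\delta\chi\,\bar{\mathbf S}\cdot\delta\mathbf S\ge\tfrac12\overline{\chi^2}\,|\delta\mathbf S|^2-2|\delta\chi|^2.
\]
Hence $\av{\chi^2D(\mathbf S)}\lesssim\Xi$. Since $|\mathbf u|^2\le2R^2+2\chi^2$,
\begin{equation}
\av{|\mathbf u|^2D(\mathbf S)}\lesssim L\Xi.
\label{e17}
\end{equation}
We now take $\mathbf f=\mathbf Y$ in Eq.~(\ref{e15}) and note that $\mathbf Y\cdot\mathbf S=0$. For the pump term we use $\lambda=\lambda\phi+(K+\kappa)\phi$, $\kappa\le\Gamma$ and Eq.~(\ref{e14}), which give
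\[
\lambda|\av{\mathbf Y\cdot\mathbf e}|\le\lambda(3\Phi P)^{1/2}+(\lambda\Phi)^{1/2}\|\mathbf Y\|.
\]
The other terms are bounded by the Cauchy--Schwarz inequality and Eqs.~(\ref{e16}) and (\ref{e17}). We get $\|\mathbf Y\|^2\lesssim\Xi+(L\Xi)^{1/2}\|\mathbf Y\|$, that is,
\begin{equation}
\|\mathbf Y\|^2\lesssim L\Xi.
\label{e18}
\end{equation}

Equation (\ref{e18}) says that the spin is nearly parallel to the smoothed field. It remains to show that a slowly varying spin cannot follow that field unless it is small. For a fixed vector $\mathbf s$ define $q_n(\mathbf s)=\sum_mG_{nm}(\mathbf u_m\times\mathbf s)\cdot(\boldsymbol\Omega_m\times\mathbf s)$. By Eq.~(\ref{e9}),
\begin{equation}
q_n(\mathbf s)=\tfrac12|\mathbf u_n\times\mathbf s|^2+\sum_mG_{nm}\Big[\tfrac12\Gamma_m|\mathbf u_m\times\mathbf s|^2+D(\mathbf u\times\mathbf s)_m\Big].
\label{e19}
\end{equation}
Set $\mathbf s=\mathbf S_n$, multiply by $\pi_n\Gamma_n$, sum and average, using $\sum_n\pi_n\Gamma_nG_{nm}=\pi_m$. The first term contributes at most $\|\mathbf Y\|^2$. In the second we use
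\[
|\mathbf u_m\times\mathbf S_n|^2\le
\begin{cases}
2|\mathbf Y_m|^2+2R^2|\mathbf S_n-\mathbf S_m|^2,&|\mathbf u_m|\le R,\\
2|\mathbf Y_n|^2+2|\mathbf u_n-\mathbf u_m|^2,&|\mathbf u_m|>R.
\end{cases}
\]
Equation (\ref{e13}) with $a=\Gamma$, applied to $\mathbf S$ and to $U$, bounds its contribution by a constant times $\|\mathbf Y\|^2+R^2\cE(\mathbf S)+\epsilon\kappa_{\rm av}$. The third term is at most
\[
\sum_lW_{ml}|(\mathbf u_m-\mathbf u_l)\times\mathbf S_m|^2+2D(\mathbf u)_m|\mathbf S_n-\mathbf S_m|^2.
\]
Here $(\mathbf u_m-\mathbf u_l)\times\mathbf S_m=\mathbf Y_m-\mathbf Y_l-\mathbf u_l\times(\mathbf S_m-\mathbf S_l)$, so the sum over $l$ is controlled by Eqs.~(\ref{e17}) and (\ref{e18}). The last part contributes $\lesssim R^2\cE(\mathbf S)+\epsilon\kappa_{\rm av}$, by the tail bound and Eq.~(\ref{e13}) with $a=\gamma$. Altogether,
\begin{equation}
\av{\Gamma\,q(\mathbf S)}\lesssim L\Xi.
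\label{e20}
\end{equation}

To bound $q_n$ from below, write it as $\sum_{\alpha\beta}B_{\alpha\beta}(\boldsymbol\xi_\alpha\times\mathbf s)\cdot(\boldsymbol\xi_\beta\times\mathbf s)$, where $B$ is the symmetric part of the matrix $\sum_mG_{nm}U_{m\alpha}T_{m\beta}$. The identity (\ref{e19}), applied to scalar fields, shows that $B$ is positive semidefinite. Equation (\ref{e2}) and the inequalities $|U_m|\le1$, $C_{ml}\ge0$ give
\[
\operatorname{tr}B=\sum_mG_{nm}\Gamma_m=1,\qquad
\operatorname{tr}B^2\le\sum_{m,l}G_{nm}G_{nl}(U_m\cdot U_l)C_{ml}\le V_n.
\]
The eigenvalues $b_j\ge0$ of $B$ thus satisfy $\sum_{i\ne j}b_ib_j\ge w_n$. This is the origin of the factor $1-V_n$ in Eq.~(\ref{e3}). Let $\boldsymbol\zeta_j$ be the corresponding orthonormal combinations of the $\boldsymbol\xi_\alpha$. The minimum of $|\boldsymbol\zeta_i\times\mathbf s|^2+|\boldsymbol\zeta_j\times\mathbf s|^2$ over unit vectors $\mathbf s$ is the smaller eigenvalue $\mu_{ij}$ of the Gram matrix of $\boldsymbol\zeta_i$ and $\boldsymbol\zeta_j$. Hence
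\begin{equation}
q_n(\mathbf s)=\sum_jb_j|\boldsymbol\zeta_j\times\mathbf s|^2\ge\tfrac12|\mathbf s|^2\sum_{i\ne j}b_ib_j\mu_{ij}\ge\tfrac12w_n\mu_n|\mathbf s|^2,
\label{e21}
\end{equation}
where $\mu_n$ is the average of the $\mu_{ij}$ with weights proportional to $b_ib_j$. If $w_n=0$ we set $\mu_n=1$.

A rotation within a pair leaves $\mu_{ij}$ unchanged and brings the pair to the form $\boldsymbol\zeta=r\mathbf e+(1-r^2)^{1/2}\boldsymbol\xi$ and $\boldsymbol\eta$. Here $|r|\le1$, and $\boldsymbol\xi$, $\boldsymbol\eta$ are independent standard Gaussian vectors. On the ball $|\boldsymbol\zeta|\le1/2$ the density of $\boldsymbol\zeta$ is bounded uniformly in $r$, so $\E|\boldsymbol\zeta|^{-2}\lesssim1$. Let $\eta_\parallel$ be the component of $\boldsymbol\eta$ along $\boldsymbol\zeta$, and let $t=|\boldsymbol\eta|^2-\eta_\parallel^2$. Then $\boldsymbol\zeta$, $\eta_\parallel$ and $t$ are independent, and $t$ has the density $\frac12e^{-t/2}$. The smaller eigenvalue is at least the determinant divided by the trace, $\mu_{ij}\ge|\boldsymbol\zeta|^2t/(|\boldsymbol\zeta|^2+\eta_\parallel^2+t)$, so
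\[
\frac1{\mu_{ij}+\epsilon}\le\frac1{|\boldsymbol\zeta|^2}+\Big(1+\frac{\eta_\parallel^2}{|\boldsymbol\zeta|^2}\Big)\min\Big(\frac1t,\frac1\epsilon\Big).
\]
The mean of the right side is $\lesssim1+\ln(1/\epsilon)\lesssim L$. Convexity and Eqs.~(\ref{e20}) and (\ref{e21}) now give
\begin{equation}
\E\,(\mu_n+\epsilon)^{-1}\lesssim L,\qquad \av{\kappa(\mu+\epsilon)|\mathbf S|^2}\lesssim L\Xi.
\label{e22}
\end{equation}

To finish, let $\psi$ solve Eq.~(\ref{e4}) with $\lambda$ replaced by $\lambda'=L^2\lambda$, and put $\Phi'=\av\psi=\Phi(\tau/L^2)\ge\Phi$. Since $\lambda'(1-\psi)=(K+\kappa)\psi$,
\[
P=\av{\psi\,\mathbf e\cdot\mathbf S}+\frac1{\lambda'}\Big(\ed{\delta\psi\,\mathbf e\cdot\delta\mathbf S}+\av{\kappa\psi\,\mathbf e\cdot\mathbf S}\Big).
\]
The first term is at most $\Phi'$. By Eq.~(\ref{e14}), $\ed{\delta\psi\,\mathbf e\cdot\delta\mathbf S}\le(\lambda'\Phi'\Xi)^{1/2}$. By Eq.~(\ref{e22}),
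\[
\av{\kappa\psi|\mathbf S|}\le\av{\kappa\psi^2/(\mu+\epsilon)}^{1/2}\av{\kappa(\mu+\epsilon)|\mathbf S|^2}^{1/2}\lesssim L(\lambda'\Phi'\Xi)^{1/2}.
\]
Thus $P\lesssim\Phi'+[\Phi'(P+\Phi')]^{1/2}$, and so $P\lesssim\Phi'$. This completes the proof of Eq.~(\ref{e5}).

The logarithm cannot be removed altogether. Take two equivalent donors with independent fields, $W_{12}=W\ge\omega_f$ and $\omega=0$, so that $\kappa\asymp\omega_f^2/W$. Let $\mathbf S_\pm$ and $\boldsymbol\Omega_\pm$ be the half-sums and half-differences over the two donors, and let $\mathbf n=\boldsymbol\Omega_+/|\boldsymbol\Omega_+|$. Equation (\ref{e1}) gives
\[
\lambda\,\mathbf n\cdot\mathbf e=\lambda\,\mathbf n\cdot\mathbf S_+-\mathbf S_-\cdot(\mathbf n\times\boldsymbol\Omega_-),\qquad
\lambda\,\mathbf e\cdot\mathbf S_+=\lambda|\mathbf S_+|^2+(\lambda+2W)|\mathbf S_-|^2.
\]
The Cauchy--Schwarz inequality then yields $\mathbf e\cdot\mathbf S_+\ge(\mathbf n\cdot\mathbf e)^2/(1+\tau|\mathbf n\times\boldsymbol\Omega_-|^2/2W)$. The quantity $|\mathbf n\times\boldsymbol\Omega_-|^2$ is independent of $\mathbf n$ and exponentially distributed with mean $\omega_f^2$. Averaging gives $P\gtrsim L\Phi$ for $\kappa\tau\ge1$. The excess comes from rare pairs with nearly collinear fields. One power of $L$ in Eq.~(\ref{e5}) is therefore necessary; we do not know whether the second one is.

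In conclusion, the hyperfine relaxation of localized electrons reduces, within the bounds (\ref{e5}), to the decay of a spinless particle at the rates $\kappa_n=\Gamma_n(1-V_n)$. This extends the single-time description of Ref.~\cite{3} and the approximate theories of returns to arbitrary networks. For equivalent donors it fixes the memory time up to a constant factor, and shows that the single-time model is the most favorable case at a given escape rate. We have not optimized the constants, so the result determines scales and dependences rather than line shapes. It assumes static classical nuclear fields and incoherent spin transfer, and it does not cover transverse fields or coherent exchange within a cluster \cite{11}. The nonmonotonic dependence (\ref{e8}) could be tested by optical control of the free electron density in samples with clustered donors.

\end{document}
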